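\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Rounding Theorem for\\ Near-feasible Fair Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cembrano, Moraga, and Verdugo showed that a fractional allocation in a two-sided market can be rounded with small, adjustable deviations in the utility of each group, the use of each resource, and the total number of allocated units.
We give a short, self-contained proof of their theorem, including the polynomial running time.
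Once every agent has an outside option, the unserved demand behaves like one more resource, and all three guarantees follow from a single induction with a single count.
The proof also works under weaker hypotheses: Where the original theorem bounds the total deviation by twice the largest demand, we bound it by the largest demand.
\end{abstract}

\section{Introduction}

Assigning students to schools, doctors to hospitals, or seats to parties requires distributing a limited supply of indivisible resources.
In each of these markets, fairness goals that can be met by splitting resources may be out of reach for integral allocations.
A common remedy is to compute a fair fractional allocation and round it to a \emph{near-feasible} one, which may miss the capacities and the fairness targets by small amounts.

\citet{CMV} proved a general theorem of this kind.
In their model, agents demand bundles of resources and are classified into groups along several dimensions.
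The designer chooses how much deviation to tolerate for the groups in each dimension, for each resource, and for the market as a whole, and an explicit condition on these tolerances guarantees that a suitable rounding exists.
They apply the theorem to school allocation, stable matching with couples, and political apportionment.
Their proof, the only one we know of, analyzes an iterative rounding algorithm through two lemmas and three claims, and much of that analysis is caused by the bound for the market as a whole.
We show that this bound needs no separate treatment.

\subsection{Our Contribution and Techniques}

We prove the rounding theorem of \citet{CMV}, restated as Theorem~\ref{thm:cmv}, using only elementary linear algebra.

\paragraph{One kind of constraint.}
We give each agent an outside option that absorbs its unassigned fraction.
Every agent then picks exactly one option, and controlling the total allocation amounts to controlling the demand sent to the outside options.
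Groups, resources, and this unserved demand become rows of one matrix, which we round in Lemma~\ref{lem:rounding}.
There are no inequality constraints for agents, so we need not track which of them become tight, and Claims~2 and~3 of the original proof disappear.

\paragraph{One count and one induction.}
With $n$ fractional variables, the agents impose at most $n/2$ equations, and so do the rows that are still at risk.
This count replaces the three cases of the original Lemma~1 and the floor-function estimate of the original Lemma~2.
If both bounds are attained, an equation is redundant because served and unserved demand add up to total demand; this identity replaces the two cases of the original Claim~1.
Finally, an induction on $n$ bounds all deviations at once, in place of three stopping-time arguments and a closing rounding phase.

\paragraph{Weaker hypotheses.}
The argument proves a slightly stronger statement (Theorem~\ref{thm:main}).
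It removes the auxiliary parameter $\psi$ and the special treatment of markets with at most one dimension, and it lowers the tolerance for the total deviation from $\Delta=2$ to $\Delta=1$ whenever $\psi=1$.
Section~\ref{sec:application} records the consequence for markets with couples.

\subsection{Further Related Work}

The underlying method is that of \citet{BF}: Preserve the rows that contain many fractional variables, ignore the others, and move in the kernel.
It was extended to disjoint cardinality constraints by \citet{Doerr}, to matroid bases by \citet{KLS}, and to weighted rows over matroid bases by \citet{BLRT}; see \citet{LRS} for background.
In market design, the closest predecessors of the theorem are the rounding of \citet{NV} for couples, which also controls an aggregate capacity, and that of \citet{CCV} for apportionment, which trades off tolerances across dimensions.

Our thresholds for groups and resources are those of \citet{CMV}, who also resolve a tight count through a linear dependence.
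The pattern of two bounds of $n/2$ followed by a dependence is familiar from assignment problems; it appears, for example, in a proof that \citet{SS} credit to a referee.
Dummy options are likewise a standard device; see, e.g., \citet{RRW}.
What we add is the use of these options to carry the aggregate constraint, together with a condition on pairs of options that covers all parameter regimes of the theorem at once.

\section{Multidimensional Capacitated Resource Allocation}\label{sec:model}

We recall the model of \citet{CMV}, abbreviated MCRA, and keep their notation.
Let $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, and $[n]=\{1,\ldots,n\}$.
An instance consists of the following data.
\begin{enumerate}[label=(\Roman*)]
\item \textbf{Agents, resources, and groups.}
There are finite non-empty sets $A$ of agents and $R$ of resources, and a set $A'\subseteq A$ of \emph{binding} agents.
Each dimension $\ell\in[d]$ has pairwise disjoint groups $G_{\ell,1},\ldots,G_{\ell,k_\ell}\subseteq A$.
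\item \textbf{Demands and capacities.}
Resource $r$ has capacity $c(r)\in\NN$, agent $a$ has demand $\omega_a\in\NN$, and $\omega^*=\max_{a\in A}\omega_a$.
The set $\calT_a$ of \emph{bundles} for $a$ consists of all $q\colon R\to\NN_0$ with $\sum_{r\in R}q(r)=\omega_a$.
\end{enumerate}
Let $\calE=\{(a,q):a\in A,\ q\in\calT_a\}$.
A \emph{fractional resource allocation} is a vector $x\in[0,1]^\calE$ with
\begin{equation}\label{eq:agents}
\sum_{q\in\calT_a}x(a,q)\le 1\quad\text{for every }a\in A,\text{ with equality if }a\in A',
\end{equation}
and $\sum_{(a,q)\in\calE}q(r)\,x(a,q)\le c(r)$ for every $r\in R$.
We write $\calA(x)$ for the set of agents $a$ such that $x(a,q)>0$ for at least two bundles $q$.

\subsection{Utilities and Near-feasible Allocations}

Given utility functions $u_a\colon\calT_a\to\RR_+$, define
\[
U_{\ell,i}(x)=\sum_{a\in G_{\ell,i}}\sum_{q\in\calT_a}u_a(q)\,x(a,q)
\qquad\text{and}\qquad
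U^*_{\ell,i}=\max\{u_a(q):a\in G_{\ell,i},\ q\in\calT_a\}.
\]
A \emph{rounding} of a vector with entries in $[0,1]$ is a binary vector that agrees with it on all its integral entries.
For $\alpha\in\NN_0^d$ and $\delta,\Delta\in\NN_0$, a vector $y\in\{0,1\}^\calE$ is an \emph{$(\alpha,\delta,\Delta)$-approximation of $x$ with respect to $u$} if it satisfies \eqref{eq:agents} and
\begin{align}
|U_{\ell,i}(y)-U_{\ell,i}(x)|&<\alpha_\ell\,U^*_{\ell,i}
&&\text{for every }\ell\in[d],\ i\in[k_\ell],\label{eq:groups}\\
\Big|\sum_{(a,q)\in\calE}q(r)\big(y(a,q)-x(a,q)\big)\Big|&<\delta
&&\text{for every }r\in R,\label{eq:resources}\\
\Big|\sum_{(a,q)\in\calE}\omega_a\big(y(a,q)-x(a,q)\big)\Big|&<\omega^*\Delta.\label{eq:total}
\end{align}
The strict inequality \eqref{eq:groups} presupposes $U^*_{\ell,i}>0$, here and in the original statement.
A group that is empty or has only zero utilities has deviation zero under every $y$, and we discard such groups.

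\section{The Rounding Theorem}\label{sec:main}

In this section, we state and prove the theorem.
Both its original form and ours are expressed through the quantity
\[
\sigma=\sum_{\ell\in[d]}\frac{1}{\alpha_\ell+1}+\frac{\omega^*}{\delta+1}.
\]

\begin{theorem}[{\citealp[Theorem~1]{CMV}}]\label{thm:cmv}
Consider an instance of MCRA with a fractional resource allocation $x$ and utilities $u$.
Let $\psi\in\{0,1\}$, with $\psi=1$ if $\calA(x)\neq\emptyset$ or $d\le1$.
Suppose that $\alpha\in\NN_0^d$ and $\delta,\Delta\in\NN_0$ satisfy $\psi/2+\sigma\le1$ and one of the following:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Delta\ge2$ and $\psi=1$;
\item $\psi/2+\sigma<1$ and $\Delta\ge 1/(1-\psi/2-\sigma)-1$.
\end{enumerate}
Then some rounding of $x$ is an $(\alpha,\delta,\Delta)$-approximation of $x$ with respect to $u$, and one can be computed in time polynomial in $|A|$, $k_1,\ldots,k_d$, and $|R|^{\omega^*}$.
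\end{theorem}

We prove it in the following form.

\begin{theorem}\label{thm:main}
The conclusion of Theorem~\ref{thm:cmv} holds for all $\alpha\in\NN_0^d$ and $\delta,\Delta\in\NN_0$ such that
\begin{equation}\label{eq:condition}
\sigma+\frac{1}{\Delta+1}\le1,
\qquad\text{and in addition}\qquad
2\sigma\le1\ \text{ if }\calA(x)\neq\emptyset.
\end{equation}
\end{theorem}

The hypotheses of Theorem~\ref{thm:cmv} imply \eqref{eq:condition}.
Indeed, (i) gives $\sigma+1/(\Delta+1)\le1/2+1/3$, and (ii) gives $1/(\Delta+1)\le1-\psi/2-\sigma\le1-\sigma$.
Moreover, $\calA(x)\neq\emptyset$ forces $\psi=1$ and hence $2\sigma\le1$.

The two inequalities in \eqref{eq:condition} correspond to the two ways in which an agent can be undecided: between a bundle and nothing, or between two bundles.
To treat them together, we use the following notation.
Let $X$ be a finite set of \emph{options}, partitioned into \emph{blocks} $(X_a)_{a\in A}$, and let $P$ be the set of vectors in $\RR_+^X$ whose entries sum to one on each block.
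Consider finitely many \emph{rows} $b_j\in\RR_+^X$, each with a \emph{tolerance} $t_j\in\NN$, and define the \emph{load} of an option $e$ as
\[
\lambda(e)=\sum_j\frac{\lceil b_j(e)\rceil}{t_j+1}.
\]

\begin{lemma}\label{lem:rounding}
Suppose that
\begin{enumerate}[label=\normalfont(\alph*)]
\item any two distinct options in the same block have total load at most one; and
\item some linear combination of the rows is equal to a non-zero constant on each block, where the constant may depend on the block.
\end{enumerate}
Then every $z\in P$ has a rounding $y\in P$ with $|b_j\cdot(y-z)|<t_j$ for every $j$.
\end{lemma}

\begin{proof}
We use induction on the size of $F=\{e\in X:0<z(e)<1\}$.
If $F=\emptyset$, take $y=z$.
Otherwise, let $s_j=\sum_{e\in F}\lceil b_j(e)\rceil$, and call row $j$ \emph{heavy} if $s_j\ge t_j+1$ and \emph{light} if $s_j\le t_j$.
We claim that the system
\begin{equation}\label{eq:system}
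\sum_{e\in F\cap X_a}v(e)=0\quad\text{for each block $X_a$ meeting $F$},
\qquad
\sum_{e\in F}b_j(e)\,v(e)=0\quad\text{for each heavy $j$}
\end{equation}
has a non-zero solution $v\in\RR^F$.

Since $z\in P$, a block that meets $F$ does so in at least two options, so there are at most $|F|/2$ block equations.
The average load of these options is at most the average of the two largest loads among them, which is at most $1/2$ by (a).
The number $h$ of heavy rows therefore satisfies
\begin{equation}\label{eq:count}
h\le\sum_j\frac{s_j}{t_j+1}=\sum_{e\in F}\lambda(e)\le\frac{|F|}{2}.
\end{equation}
Thus \eqref{eq:system} has at most $|F|$ equations.
If some light row is non-zero on $F$, the first inequality in \eqref{eq:count} is strict, and there are fewer than $|F|$ equations.
If all light rows vanish on $F$, then (b), restricted to $F$, equates a combination of the heavy rows with a non-trivial combination of the block equations, so the equations are dependent.
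Either way the rank is less than $|F|$, as claimed.

Extend $v$ by zero outside $F$.
Its entries sum to zero, so one of them is negative, and there is a largest $\theta$ with $z'=z+\theta v\ge0$.
The vector $z'$ lies in $P$, agrees with $z$ outside $F$, and vanishes at some option of $F$.
By induction, $z'$ has a rounding $y\in P$ with $|b_j\cdot(y-z')|<t_j$ for every $j$, and $y$ is also a rounding of $z$.
For a heavy row we are done, as $b_j\cdot z'=b_j\cdot z$.
For a light row,
\[
|b_j\cdot(y-z)|\le s_j\max_{e\in F}|y(e)-z(e)|<t_j.\qedhere
\]
\end{proof}

To obtain the theorem, it remains to add the outside options and write down the rows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $x$ to a vector $z$ by giving each agent $a$ an outside option $(a,\bot)$ with $z(a,\bot)=1-\sum_{q\in\calT_a}x(a,q)$.
Let $X$ be the support of $z$ and $X_a$ the set of options of agent $a$ in $X$, so that $z\in P$.
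We use the following rows.
\begin{center}
\begin{tabular}{lccc}
\toprule
row & entry at $(a,q)$ & entry at $(a,\bot)$ & tolerance\\
\midrule
$b_{\ell,i}$, for each group & $\mathbf{1}_{a\in G_{\ell,i}}\,u_a(q)/U^*_{\ell,i}$ & $0$ & $\alpha_\ell$\\
$b_r$, for each resource & $q(r)$ & $0$ & $\delta$\\
$b_\bot$ & $0$ & $\omega_a/\omega^*$ & $\Delta$\\
\bottomrule
\end{tabular}
\end{center}
All tolerances are positive, since each of the $d+2$ positive terms of $\sigma+1/(\Delta+1)\le1$ is less than one.

An option $(a,q)$ has load at most $\sigma$, because $a$ lies in at most one group per dimension and $q$ has at most $\omega^*$ units.
An option $(a,\bot)$ has load $1/(\Delta+1)$.
As $X_a$ contains two bundles only if $a\in\calA(x)$, condition \eqref{eq:condition} gives (a).
Condition (b) holds because $\sum_{r\in R}b_r+\omega^*b_\bot$ equals $\omega_a$ on $X_a$.

Take $y$ from Lemma~\ref{lem:rounding} and extend it by zero outside $X$.
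Its restriction to $\calE$ is a rounding of $x$.
It satisfies \eqref{eq:agents}, since each agent picks exactly one option in $X$ and $(a,\bot)\notin X$ for $a\in A'$.
The rows $b_{\ell,i}$ and $b_r$ give \eqref{eq:groups} and \eqref{eq:resources}, and the row $b_\bot$ gives \eqref{eq:total} because
\[
\sum_{(a,q)\in\calE}\omega_a\big(y(a,q)-x(a,q)\big)
=-\sum_{a\in A}\omega_a\big(y(a,\bot)-z(a,\bot)\big)
=-\omega^*\,b_\bot\cdot(y-z).
\]

Finally, the induction is an algorithm with at most $|X|\le|A|(|R|^{\omega^*}+1)$ steps, each of which solves \eqref{eq:system} by Gaussian elimination.
There are $\sum_\ell k_\ell+|R|+1$ rows, so the number of arithmetic operations is polynomial in the stated parameters.
For rational input, the numbers also keep polynomial length: The coefficients of \eqref{eq:system} come from a fixed matrix, so $v$ can be taken integral with length polynomial in the input, and a step multiplies a common denominator of $z$ by a single $|v(e)|$.
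\end{proof}

\section{An Application}\label{sec:application}

When $\sigma\le1/2$, Theorem~\ref{thm:main} allows $\Delta=1$, the least value for which \eqref{eq:total} can hold.
In terms of capacities, this gives the following guarantee.

\begin{corollary}\label{cor:capacities}
Let $\alpha\in\NN_0^d$ and $\delta\in\NN_0$ satisfy $\sum_{\ell\in[d]}1/(\alpha_\ell+1)+\omega^*/(\delta+2)\le1/2$.
Then every fractional resource allocation has a rounding that satisfies \eqref{eq:agents} and \eqref{eq:groups}, uses at most $c(r)+\delta$ units of each resource $r$, and uses at most $\sum_{r\in R}c(r)+\omega^*-1$ units in total.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with tolerances $(\alpha,\delta+1,1)$.
Since the fractional allocation respects the capacities, the rounding uses fewer than $c(r)+\delta+1$ units of $r$ and fewer than $\sum_{r\in R}c(r)+\omega^*$ units in total.
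All these quantities are integers.
\end{proof}

For markets with couples, where $\omega^*=2$, the number of assigned positions thus exceeds the total capacity by at most one.
Under the same condition on $\alpha$ and $\delta$, \citet[Section~4.2]{CMV} state a bound of four on this excess.

\section{Discussion and Final Remarks}

The market structure enters our proof only through conditions (a) and (b) of Lemma~\ref{lem:rounding}.
The second condition cannot be omitted.
Take one block for each edge of a triangle, consisting of the edge and a dummy option, and the incidence row of each vertex with tolerance one.
Then (a) holds, but for $z\equiv1/2$ the conclusion would give a perfect matching of the triangle.

As usual for this method, a linear objective can be added at no cost \citep[cf.][]{KLS}.
Both $v$ and $-v$ solve \eqref{eq:system}, so each step can use a sign that does not decrease the objective, and no other kind of step occurs.
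In particular, the rounding in Theorem~\ref{thm:main} can be chosen so that the total utility of the agents is at least as large as under $x$.

\begin{thebibliography}{10}

\bibitem[Beck and Fiala(1981)]{BF}
J.~Beck and T.~Fiala.
\newblock ``Integer-making'' theorems.
\newblock \emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem[B\'erczi et~al.(2026)]{BLRT}
K.~B\'erczi, S.~Liu, V.~Reis, and J.~Tarnawski.
\newblock Weighted equitability and matroid-constrained discrepancy.
\newblock arXiv:2608.13983, 2026.

\bibitem[Cembrano et~al.(2021)]{CCV}
J.~Cembrano, J.~Correa, and V.~Verdugo.
\newblock Multidimensional apportionment through discrepancy theory.
\newblock In \emph{Proceedings of the 22nd ACM Conference on Economics and Computation}, 2021.

\bibitem[Cembrano et~al.(2025)]{CMV}
J.~Cembrano, A.~Moraga, and V.~Verdugo.
\newblock Near-feasible fair allocations in two-sided markets.
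\newblock arXiv:2506.01178, 2025.

\bibitem[Doerr(2007)]{Doerr}
B.~Doerr.
\newblock Roundings respecting hard constraints.
\newblock \emph{Theory of Computing Systems}, 40:467--483, 2007.

\bibitem[Kir\'aly et~al.(2012)]{KLS}
T.~Kir\'aly, L.~C. Lau, and M.~Singh.
\newblock Degree bounded matroids and submodular flows.
\newblock \emph{Combinatorica}, 32(6):703--720, 2012.

\bibitem[Lau et~al.(2011)]{LRS}
L.~C. Lau, R.~Ravi, and M.~Singh.
\newblock \emph{Iterative Methods in Combinatorial Optimization}.
\newblock Cambridge University Press, 2011.

\bibitem[Nguyen and Vohra(2018)]{NV}
T.~Nguyen and R.~Vohra.
\newblock Near-feasible stable matchings with couples.
\newblock \emph{American Economic Review}, 108(11):3154--3169, 2018.

\bibitem[Rohwedder et~al.(2025)]{RRW}
L.~Rohwedder, A.~Rouhani, and L.~Wennmann.
\newblock Cost preserving dependent rounding for allocation problems.
\newblock arXiv:2502.08267, 2025.

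\bibitem[Saha and Srinivasan(2010)]{SS}
B.~Saha and A.~Srinivasan.
\newblock A new approximation technique for resource-allocation problems.
\newblock arXiv:1001.1470, 2010.

\end{thebibliography}

\end{document}
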